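\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{rem}[thm]{Remark}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\varepsilon}
\newcommand{\D}{\mathcal{D}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\lo}{{\rm lo}}
\newcommand{\df}{\stackrel{\rm def}{=}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\numberwithin{equation}{section}

\begin{document}
\title[2D Boussinesq equations with vertical velocity damping]{Global well-posedness for the 2D Boussinesq equations with damping in the vertical velocity only}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the equilibrium $(0,x_2)$ of the inviscid, non-diffusive Boussinesq equations on the plane remains asymptotically stable when only the vertical component of the velocity is damped. The perturbation belongs to $H^s$, $s>2$, and only its critical $\dot B^2_{2,1}$ norm has to be small. More generally, for a nonnegative damping matrix, a global energy-dissipation estimate of the type found by Wan for isotropic damping holds if and only if the matrix damps the vertical velocity. For purely vertical damping, the estimate becomes false if $\dot B^2_{2,1}$ is replaced by any of the larger critical spaces $\dot B^{1+2/q}_{q,1}$, $q>2$.
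\end{abstract}

\maketitle

\section{Introduction}\label{s1}

This paper concerns the two-dimensional Boussinesq equations
\begin{equation}\label{B0}
\left\{
\begin{array}{l}
\p_tu+u\cdot\na u+\Gamma u+\na p=\Psi e_2,\quad (t,x)\in\R^+\times\R^2,\\
\p_t\Psi+u\cdot\na\Psi=0,\qquad \dv u=0.
\end{array}
\right.
\end{equation}
Here $u=(u_1,u_2)$, $p$ and $\Psi$ are the velocity, the pressure and the temperature, $e_2=(0,1)$, and the damping $\Gamma$ is a constant symmetric nonnegative $2\times2$ matrix. Near the stably stratified state $(0,x_2)$ we write $\Psi=x_2+\theta$. After a change of pressure, $U\df(u,\theta)$ solves
\begin{equation}\label{B}
\left\{
\begin{array}{l}
\p_tu+u\cdot\na u+\Gamma u+\na p=\theta e_2,\\
\p_t\theta+u\cdot\na\theta=-u_2,\\
\dv u=0,\qquad U|_{t=0}=U_0=(u_0,\theta_0).
\end{array}
\right.
\end{equation}
We always assume $\dv u_0=0$.

Isotropic damping, $\Gamma=\nu I$, has been studied extensively. Motivated by a question of Adhikari, Cao, Wu and Xu \cite{ACWX}, Wan \cite{Wan} proved global well-posedness of (\ref{B}) for $U_0$ small in $\dot H^{-1}\cap\dot H^s$, $s\ge6$, with uniform Sobolev bounds and square integrability in time of $u$ and $\p_1\theta$. Castro, C\'ordoba and Lear \cite{CCL} treated a strip. The assumptions in the whole space were weakened by Kim and Lee \cite{KL} and by Bianchini, Crin-Barat and Paicu \cite{BCP}. Recently, Bianchini and Conti \cite{BC} reached $H^s$, $s>2$, on $\mathbb T\times\R$ for large $\nu$. For the porous media equation, which is the limit of large $\nu$, stability in $H^s(\R^2)$, $s>2$, with smallness in $\dot B^2_{2,1}$ is due to Bianchini, Crin-Barat, Shou and Wang \cite{BCSW}; see also \cite{LL}.

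All these results use the damping of the horizontal velocity. When $\Gamma=0$, the dispersion of internal waves gives stability on long but finite time intervals \cite{EW,JW}. Wu, Yan and Zhu \cite{WYZ} combined this dispersion with horizontal diffusion in all three unknowns, and obtained global solutions for data small in $H^{14}\cap W^{3,1}$.

We show that the horizontal damping can be removed entirely, at critical regularity and with no localization of the data. The relevant condition is
\begin{equation}\label{cond}
\Gamma\ge\nu\, e_2\otimes e_2\quad\text{for some }\nu>0.
\end{equation}
For $\Gamma={\rm diag}(\nu_1,\nu_2)$ it reads $\nu_1\ge0$, $\nu_2>0$.

\begin{thm}\label{t1}
Let $s>2$ and assume (\ref{cond}). There are $\ep_0,C_0>0$, depending only on $s$ and $\Gamma$, such that if
\begin{equation}\label{small}
U_0\in H^s(\R^2),\qquad \|U_0\|_{\dot B^2_{2,1}}\le\ep_0,
\end{equation}
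then (\ref{B}) has a unique global solution $U\in C([0,\infty);H^s)$, and
\begin{equation}\label{main}
\sup_{t\ge0}\|U(t)\|_{H^s}^2+\int_0^\infty\big(\|\Gamma u\|_{H^s}^2+\|\p_1\theta\|_{H^{s-1}}^2\big)dt\le C_0\|U_0\|_{H^s}^2.
\end{equation}
Moreover, $\|U(t)\|_{W^{1,\infty}}\to0$ as $t\to\infty$.

Conversely, if (\ref{cond}) fails, there are no $\ep_0,C_0>0$ for which (\ref{small}) implies (\ref{main}).
\end{thm}

The space in (\ref{small}) belongs to the increasing family $\dot B^{1+2/q}_{q,1}$ of spaces invariant under the scaling $U\mapsto\la^{-1}U(t,\la x)$ of (\ref{B}). It is the largest member for which the theorem is true.

\begin{thm}\label{t2}
Let $\Gamma=\nu e_2\otimes e_2$, $\nu>0$, $s>2$ and $2<q\le\infty$. For every $\delta>0$ there is a Schwartz datum $U_0\ne0$ whose maximal solution satisfies
$$\|U_0\|_{\dot B^{1+2/q}_{q,1}}\le\delta,\qquad \sup_{0\le t<T^\star}\|U(t)\|_{H^s}\ge\delta^{-1}\|U_0\|_{H^s}.$$
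\end{thm}

\begin{rem}
Under (\ref{cond}), either $\Gamma$ is positive definite or $\Gamma=\nu e_2\otimes e_2$ for some $\nu>0$. The second case is the main contribution, and we know of no earlier global result for it. The first case is much easier. We include it so that Theorem \ref{t1} contains the global existence statement of \cite{Wan}, with $s>2$ in place of $s\ge6$ and without the $\dot H^{-1}$ assumption. For ill-posedness at $s=2$ when $\Gamma=0$, see \cite{BM}.
\end{rem}

\begin{rem}
We do not claim that $\ep_0$ is uniform as $\nu_1\to0$. The converse in Theorem \ref{t1} concerns the estimate (\ref{main}). It does not decide whether a weaker form of stability holds for the remaining matrices $\Gamma$.
\end{rem}

The proof for $\Gamma=\nu e_2\otimes e_2$ rests on the following points.
\begin{enumerate}
\item[$\bullet$] The dissipation controls only $u_2$ and $\p_1U$. The cubic terms of the energy estimate therefore contain just one dissipated factor, and the product of the other two must be bounded in $L^2_{t,x}$.

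\item[$\bullet$] The weakly damped waves have nearly vertical frequency $\xi$ and travel horizontally with speed about $1/|\xi|$, so waves with different $|\xi|$ separate. We turn this into a bilinear $L^2_{t,x}$ estimate by pairing the pseudomomentum $-\omega\theta$ of one wave with the energy of the other. The weight in this pairing is built from the level curves of $\Psi$ and the areas between them. This avoids any loss of derivatives.

\item[$\bullet$] No bilinear estimate is needed for waves of equal speed, since three nearly vertical vectors of nearly equal length cannot add up to zero.
\end{enumerate}

Several tools are borrowed. Interaction Morawetz functionals originate in \cite{CKSTT}, and their bilinear form in \cite{PV}. Proving energy and bilinear bounds together from density-flux identities, with the frequency envelopes of \cite{Tao}, follows Ifrim and Tataru \cite{IT}. Pseudomomentum is a classical invariant of internal waves; see for example \cite{SBS}. Integration by parts in time through $u_2=-(\p_t+u\cdot\na)\theta$ comes from \cite{Wan}. Energies weighted by a function of $\p_2\theta$ appear in \cite{CCL}, and level set coordinates are central in \cite{BCSW}. Theorem \ref{t2} uses the geometric optics method of \cite{FV,LH}.

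Section \ref{s2} sets up the frequency decomposition, and section \ref{s3} gives the localized energy estimates. For purely vertical damping, section \ref{s4} reduces the cubic terms to a bilinear estimate, which is proved in section \ref{s5}. Section \ref{s6} treats positive definite $\Gamma$. The theorems are proved in sections \ref{s7} and \ref{s8}.

\medskip
\noindent{\bf Notations.} We write $\|\cdot\|_{a,b}$ for the norm of $L^a([0,T];L^b(\R^2))$, $D=-i\na$, and $\langle h\rangle=(1+|h|^2)^{1/2}$. We put $\na^\perp=(-\p_2,\p_1)$, $u=\na^\perp\psi$ and $\omega=\curl u=\Delta\psi$. The constants in $\lesssim$, $\approx$ and $O(\cdot)$ may depend on $s$ and $\Gamma$, but not on $T$ or on the frequencies, unless stated otherwise.

\section{Preliminaries}\label{s2}

The linear terms of (\ref{B}) are bounded on $H^s$, so the classical energy method \cite{KP,BCD} applies. For $s>2$ it gives a unique maximal solution $U\in C([0,T^\star);H^s)\cap C^1([0,T^\star);H^{s-1})$, and $T^\star<\infty$ implies $\int_0^{T^\star}\|\na U\|_{L^\infty}dt=\infty$. Until the end of section \ref{s6} we assume (\ref{cond}), and we fix a nonzero solution and a time $T<T^\star$.

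We use thin Littlewood--Paley annuli. Let $r=1.01$, and let $0\le\chi\le1$ be smooth and radial, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge r$. Then $\varphi(\xi)\df\chi(\xi)-\chi(r\xi)$ is supported in $r^{-1}\le|\xi|\le r$. Set
$$f_\la=P_\la f\df\varphi(D/\la)f,\qquad \|f\|_{\dot B^\sigma_{q,1}}\df\sum_\la\la^\sigma\|f_\la\|_{L^q}.$$
Unless stated otherwise, $\ka,\ka',\la,\mu$ range over $r^{\mathbb Z}$. Define
\begin{gather*}
a_\la\df\|U_\la\|_{\infty,2}+\|\Gamma u_\la\|_{2,2}+\la^{-1}\|\p_1U_\la\|_{2,2},\\
c_\la\df\sup_\ka\min\{1,(\ka/\la)^{s+1}\}\,a_\ka,\qquad \ep\df\sum_\la\la^2c_\la.
\end{gather*}
Thus $c_\la$ is the smallest majorant of $a_\la$ such that $c_\la$ is nonincreasing and $\la^{s+1}c_\la$ is nondecreasing. In particular $c_\ka\lesssim c_\la$ if $\ka\gtrsim\la$. Young's inequality gives
\begin{equation}\label{env}
\|\la^\sigma c_\la\|_{\ell^j}\approx\|\la^\sigma a_\la\|_{\ell^j},\qquad 1\le\sigma\le s,\quad j=1,2.
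\end{equation}
We define $c^0_\la$ in the same way from $\|P_\ka U_0\|_{L^2}$. \emph{Until the end of section \ref{s6} we assume $\ep\le\ep_1$, where $\ep_1=\ep_1(s,\Gamma)$ is sufficiently small.}

To handle Fourier multipliers pointwise, let
\begin{align*}
m_\la(x)^2&\df\la^2\int\langle\la h\rangle^{-10}|U_\la(x-h)|^2dh,\\
d_\la(x)^2&\df\int\langle\la h\rangle^{-10}|\p_1U_\la(x-h)|^2dh,\qquad
\gamma(t)\df\sum_\la\la\|d_\la(t)\|_{L^\infty}.
\end{align*}
A translation by $h$ changes $m_\la$ and $d_\la$ by a factor of at most $C\langle\la h\rangle^5$. A \emph{block of frequency $\la$} is a function $b(D/\la)U_\la$, where the row vector $b$ stays in a bounded subset of $C^\infty(\{\frac12\le|\xi|\le2\})$. Examples are the components of $U_\la$, $\la\psi_\la$ and $\la^{-1}\omega_\la$.

\begin{lemma}\label{l2}
A block $g$ of frequency $\la$ satisfies $|g|\lesssim m_\la$ and $|\p_1g|\lesssim\la d_\la$. In particular $|u_{2,\la}|+\la^{-1}|\na u_{2,\la}|\lesssim d_\la$. Moreover,
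\begin{gather*}
\|m_\la\|_{\infty,2}+\|d_\la\|_{2,2}\lesssim c_\la,\qquad
\|m_\la\|_{\infty,\infty}+\|m_\la\|_{4,\infty}+\|d_\la\|_{2,\infty}\lesssim\la c_\la,\\
\|\na U\|_{\infty,\infty}+\|\na^2U\|_{\infty,2}+\|\p_1\na U\|_{2,2}+\|\gamma\|_{L^2\cap L^\infty(0,T)}\lesssim\ep,
\end{gather*}
and $|\p_1U|+|\na u_2|\lesssim\gamma$.
\end{lemma}

\begin{proof}
Write $g$ as the convolution of $U_\la$ with a rescaled Schwartz function and use the Cauchy--Schwarz inequality. Note that $u_{2,\la}=\p_1\psi_\la$. The $L^4_t$ bound follows from
$$\|U_\la\|_{L^\infty}^2\lesssim\la\|U_\la\|_{L^\infty_{x_1}L^2_{x_2}}^2\lesssim\la\|U_\la\|_{L^2}\|\p_1U_\la\|_{L^2}.$$
The rest follows from Bernstein's inequality and summation over $\la$.
\end{proof}

We shall use this lemma without further mention.

\section{Energy estimate I}\label{s3}

We first localize the equations at a frequency $\la$. Let $K=r^{500}>100$, and set
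\begin{gather*}
S\df\chi(KD/\la),\qquad f^\lo\df Sf,\qquad v=v^\la\df u^\lo,\qquad \D_\la\df\p_t+v\cdot\na,\\
\fm\df\sum_{\ka\le\la/4}\ka m_\ka,\qquad
(\tilde f,\tilde m,\tilde d)\df\sum_{\la/2\le\ka\le2\la}(f_\ka,m_\ka,d_\ka).
\end{gather*}
Then $\fm\lesssim\ep$ and $|\na U^\lo(x-h)|\lesssim\langle\la h\rangle^5\fm(x)$.

Let $P=b(D/\la)$, where $b$ is scalar, is supported in $\frac23\le|\xi|\le\frac32$, and stays in a bounded subset of $C^\infty$. We call $P$ \emph{thin} if $b$ is supported in $r^{-1}\le|\xi|\le r$. With
$$F_P[f]\df v\cdot\na Pf-P(u\cdot\na f),\qquad F_\la\df F_{P_\la},$$
system (\ref{B}) gives
\begin{equation}\label{loc}
\begin{aligned}
&\D_\la Pu+\Gamma Pu+\na Pp=P\theta\,e_2+F_P[u],\\
&\D_\la P\theta+Pu_2=F_P[\theta],\\
&\D_\la\omega_\la+\curl\Gamma u_\la=\p_1\theta_\la+F_\la[\omega].
\end{aligned}
\end{equation}
Since $u\cdot\na\omega=\curl(u\cdot\na u)$, we have $\la^{-1}F_\la[\omega]=F_{P^1}[u_2]-F_{P^2}[u_1]$ with the thin multipliers $P^j=\la^{-1}\p_jP_\la$. So it suffices to study $F_P[f]$ when $f$ is a component of $U$.

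\begin{lemma}\label{l31}
For each component $f$ of $U$,
\begin{equation}\label{dec}
\begin{aligned}
F_P[f]=&-\sum_{j=1}^2\p_jv_2\ (\xi_2\p_jb)(D/\la)f-\p_1f^\lo\,Pu_1+R+\p_1R'\\
&-\sum_{\ka,\ka'>\la/K}P(u_\ka\cdot\na f_{\ka'}),
\end{aligned}
\end{equation}
where $|R|\lesssim\fm\tilde d$, $|R'|\lesssim\la^{-1}\fm\tilde m$, and only $\ka\approx\ka'$ contribute to the last sum. Furthermore, with $\Pi_P\df Pp-\Delta^{-1}\p_2P\theta$,
\begin{equation}\label{L2}
\|F_P[f]\|_{2,2}\lesssim\ep c_\la,\qquad \la\|\Pi_P\|_{2,2}+\|\D_\la PU\|_{2,2}\lesssim c_\la.
\end{equation}
\end{lemma}

\begin{proof}
Inspecting the Fourier supports, we find
\begin{equation}\label{dec0}
F_P[f]=[v\cdot\na,P]\tilde f-P(\tilde u\cdot\na f^\lo)-\sum_{\ka,\ka'>\la/K}P(u_\ka\cdot\na f_{\ka'}).
\end{equation}
If $k$ is the kernel of $P$, then
$$[v\cdot\na,P]\tilde f(x)=\int k(h)\big(v(x)-v(x-h)\big)\cdot\na\tilde f(x-h)dh.$$
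The contribution of $v_1$ is $O(\fm\tilde d)$. For $v_2$, let $\psi^\lo$ be a stream function of $v$ and write
\begin{gather*}
v_2(x)-v_2(x-h)=h\cdot\na v_2(x)+\p_{x_1}\rho(x,h),\\
\rho\df\psi^\lo(x)-\psi^\lo(x-h)-h\cdot\na\psi^\lo(x)=O\big(|h|^2\langle\la h\rangle^5\fm(x)\big).
\end{gather*}
The term $h\cdot\na v_2$ gives the first sum in (\ref{dec}). By Leibniz' rule, $\p_{x_1}\rho$ gives terms of the form $R+\p_1R'$.

Next, $P(\tilde u_2\p_2f^\lo)=O(\fm\tilde d)$, and
$$P(\tilde u_1\p_1f^\lo)-\p_1f^\lo Pu_1=\int k(h)\tilde u_1(x-h)\,\p_{x_1}\big(f^\lo(x-h)-f^\lo(x)\big)dh$$
is again of the form $R+\p_1R'$. This proves (\ref{dec}).

The first two terms of (\ref{dec0}) are $O(\ep\tilde d+\gamma\tilde m)$. For $\ka\approx\ka'$ we have
\begin{equation}\label{hh}
|u_\ka\cdot\na f_{\ka'}|\lesssim\ka(m_\ka d_{\ka'}+d_\ka m_{\ka'}).
\end{equation}
Hence Bernstein's inequality bounds the $\|\cdot\|_{2,2}$ norm of the last sum by $C\sum_{\ka\gtrsim\la}\la\ka c_\ka^2\lesssim\ep c_\la$. This is the first bound in (\ref{L2}).

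The function $\Pi_P$ has frequency $\approx\la$ and satisfies
$$\Delta\Pi_P=\dv(F_P[u]-\Gamma Pu)-\p_1v\cdot\na Pu_1-\p_2v\cdot\na Pu_2.$$
The last two terms are $O(\la\gamma\tilde m+\la\ep\tilde d)$, which gives the bound for $\Pi_P$. The bound for $\D_\la PU$ now follows from (\ref{loc}), because
$P\theta\,e_2-\na Pp=\na^\perp\Delta^{-1}\p_1P\theta-\na\Pi_P$.
\end{proof}

\begin{lemma}\label{l32}
Let $E_\la\df\|U_\la\|_{\infty,2}^2+\|\Gamma u_\la\|_{2,2}^2$. Then
\begin{align}
E_\la&\lesssim(c_\la^0)^2+\sup_{T'\le T}\Big|\int_0^{T'}\!\!\int F_\la[U]\cdot U_\la\,dxdt\Big|,\label{E1}\\
a_\la^2&\lesssim E_\la+\ep c_\la^2+\la^{-2}\Big|\int_0^T\!\!\int\p_1v_2\,\p_2\theta_\la\,\omega_\la\,dxdt\Big|.\label{E2}
\end{align}
\end{lemma}

\begin{proof}
Inequality (\ref{E1}) is the $L^2$ estimate for (\ref{loc}), since $|\Gamma u_\la|^2\lesssim\Gamma u_\la\cdot u_\la$. By (\ref{cond}), $|u_{2,\la}|\lesssim|\Gamma u_\la|$. As $\p_1u=\na^\perp u_2$, we get $\la^{-2}\|\p_1u_\la\|_{2,2}^2\lesssim E_\la$. Using (\ref{loc}) and $\p_1\omega=\Delta u_2$, we also have
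\begin{align*}
\frac d{dt}\int\omega_\la\p_1\theta_\la={}&\|\p_1\theta_\la\|_{L^2}^2+\int(F_\la[\omega]-\curl\Gamma u_\la)\p_1\theta_\la\\
&+\int\Delta u_{2,\la}(u_{2,\la}-F_\la[\theta])-\int\omega_\la\,\p_1v\cdot\na\theta_\la.
\end{align*}
Integrate in time and divide by $\la^2$. Then (\ref{E2}) follows from (\ref{L2}), Young's inequality and $|\omega_\la\p_1v_1\p_1\theta_\la|\lesssim\la^2\gamma m_\la d_\la$.
\end{proof}

\section{The estimate of $\int_0^T\int F_P[f]\,\phi\,dxdt$}\label{s4}

In this section and the next, $\Gamma=\nu e_2\otimes e_2$. Two frequencies are \emph{separated} if the smaller is at most $\frac45$ of the larger. A \emph{test function at frequency $\la$} is a Lipschitz function $\phi\in C([0,T];L^2)$ such that
$$|\phi|\le m_\la,\qquad \|\D_\la\phi\|_{2,2}+\la^{-1}\|\p_1\phi\|_{2,2}\le c_\la.$$
By (\ref{L2}), a block of frequency $\la$ is a bounded multiple of a test function.

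\begin{lemma}\label{l4}
Suppose that $M\ge1$ and
\begin{equation}\label{bil}
\|m_\ka m_{\ka'}\|_{2,2}\le M\ka\,c_\ka c_{\ka'}\qquad\text{whenever }\ka\le\tfrac45\ka'.
\end{equation}
Let $P$ be thin, let $f,f'$ be components of $U$, and let $\phi$ be a test function at frequency $\la$. Then, for $T'\le T$,
\begin{align}
\Big|\int_0^{T'}\!\!\int\p_1f^\lo\,Pf'\,\phi\,dxdt\Big|&\lesssim M\ep c_\la^2,\label{T1}\\
\Big|\int_0^{T'}\!\!\int F_P[f]\,\phi\,dxdt\Big|&\lesssim M\ep c_\la^2.\label{T2}
\end{align}
\end{lemma}

\begin{proof}
Summing (\ref{bil}) gives
\begin{equation}\label{mm}
\|\fm\tilde m\|_{2,2}\lesssim M\ep c_\la.
\end{equation}

\noindent{\bf $\bullet$ The estimate (\ref{T1}).} Up to quadratic terms, $\p_1f^\lo$ is a material derivative. More precisely, we show in the appendix that
\begin{equation}\label{App}
\begin{gathered}
\p_1f^\lo=\D_\la g_0+g_1+g_2,\\
|g_0|\lesssim\fm,\qquad|g_1|\lesssim\gamma\fm,\qquad\|g_2\|_{\frac43,2}\lesssim\ep/\la.
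\end{gathered}
\end{equation}
Integrating $\D_\la$ by parts, we bound the contribution of $g_0$ by a constant times
$$\ep c_\la^2+\|\fm\tilde m\|_{2,2}\big(\|\D_\la Pf'\|_{2,2}+\|\D_\la\phi\|_{2,2}\big).$$
The contributions of $g_1$ and $g_2$ are bounded by a constant times
$$\big(\|\gamma\|_{L^2}\|\fm\tilde m\|_{2,2}+\|g_2\|_{\frac43,2}\|\tilde m\|_{4,\infty}\big)\|m_\la\|_{\infty,2}.$$
By (\ref{L2}) and (\ref{mm}), both expressions are $O(M\ep c_\la^2)$.

\medskip
\noindent{\bf $\bullet$ The estimate (\ref{T2}).} We use (\ref{dec}). Since $\p_2v_2=-\p_1v_1$, the first two terms are covered by (\ref{T1}). The term $R+\p_1R'$ contributes at most
$$C\|\fm\tilde m\|_{2,2}\big(\|\tilde d\|_{2,2}+\la^{-1}\|\p_1\phi\|_{2,2}\big)\lesssim M\ep c_\la^2.$$

In the last sum we move $P$ onto $\phi$. The resulting function $\phi'$ satisfies $|\phi'|\lesssim m_\la$ and $\|\p_1\phi'\|_{2,2}\lesssim\la c_\la$, and has spectrum in $\la/r\le|\xi|\le r\la$. We have
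$$u_\ka\cdot\na f_{\ka'}=u_{1,\ka}\,\p_1f_{\ka'}+(\ka^{-1}\p_2f_{\ka'})\,\p_1(\ka\psi_\ka)$$
and $\sum_{\ka\gtrsim\la}\la\ka c_\ka^2\lesssim\ep c_\la$. It therefore suffices to prove
\begin{equation}\label{tri}
\Big|\int_0^{T'}\!\!\int g\,\p_1g'\,\phi'\,dxdt\Big|\lesssim M\la\ka c_\ka^2c_\la
\end{equation}
for blocks $g,g'$ of frequencies $\ka\approx\ka'\gtrsim\la$.

\emph{Case 1: $\ka$ and $\la$ are separated.} Use $\|m_\ka m_\la\|_{2,2}\|\p_1g'\|_{2,2}$ and (\ref{bil}).

In the remaining cases $\ka$ and $\la$ are not separated, so all three frequencies are comparable.

\emph{Case 2: $\ka'$ is separated from both $\ka$ and $\la$.} After integration by parts, the integrand is $-\p_1g\,(g'\phi')-(gg')\,\p_1\phi'$. Apply (\ref{bil}) to the two products in parentheses.

\emph{Case 3: otherwise.} Now the ratio of any two of $\ka,\ka',\la$ is less than $25/16$. Use a smooth angular cutoff to write $g=g_{\rm v}+g_{\rm h}$, with spectra in $|\xi_1|\le|\xi|/10$ and $|\xi_1|\ge|\xi|/20$ respectively. Split $g'$ in the same way. Then $\|g_{\rm h}\|_{2,2}+\|g'_{\rm h}\|_{2,2}\lesssim c_\la$.

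The term $g_{\rm h}\p_1g'\phi'$ has two factors in $L^2_{t,x}$ and one in $L^\infty_{t,x}$, so it contributes $O(\la^2c_\la^3)$. The same holds for $g_{\rm v}\p_1g'_{\rm h}\phi'$ after integration by parts.

Finally, $\int g_{\rm v}\p_1g'_{\rm v}\phi'dx=0$. Indeed, suppose that three vectors in the respective spectra add up to zero, and normalize the shortest to have length $1$. All lengths are at most $25r^2/16<1.6$, and all first components have modulus at most $0.32$. The moduli of the second components then lie in $[0.9,1.6]$. But one of them must be the sum of the other two, which is impossible.
\end{proof}

\section{An interaction functional and the estimate of $\|m_\mu m_\la\|_{2,2}$}\label{s5}

We now verify the hypothesis of Lemma \ref{l4}.

\begin{lemma}\label{l5}
If $\Gamma=\nu e_2\otimes e_2$, then (\ref{bil}) holds with $M\lesssim1$.
\end{lemma}

The proof occupies the next two subsections.

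\subsection{The weight}
Fix $\mu$ and put $\ell=L/\mu$, where $L\ge1$ is an absolute constant chosen below. Since $|\na\theta|\lesssim\ep$, the level curve $\{\Psi(t,\cdot)=\rho\}$ is a graph $x_2=H(t,x_1,\rho)$ with $H\in C^1$. We omit the variable $t$. Implicit differentiation gives
$$\p_\rho H=\frac1{1+\p_2\theta}=1+O(\ep),\qquad \|\p_\rho^2H\|_{L^2(\R^2)}\lesssim\|\p_2^2\theta\|_{L^2}\lesssim\ep.$$
As $\Psi$ is transported, $\p_tH=u_2-u_1\p_{x_1}H=\p_{x_1}[\psi(x_1,H)]$. Let
$$J(\tau,\rho)\df\ell^{-1}\big(H(\tau,\rho+\ell)-H(\tau,\rho)\big)=1+O(\ep),$$
and let $\bar u(\tau,\rho)$ be the mean of $u_1$ on the segment $\{\tau\}\times[H(\tau,\rho),H(\tau,\rho+\ell)]$. Then
\begin{equation}\label{mass}
\p_tJ+\p_\tau(J\bar u)=0.
\end{equation}
For $x,y\in\R^2$ define
\begin{gather*}
z_1\df\frac1\ell\int_{y_1}^{x_1}J(\tau,\Psi(x))d\tau,\qquad z_2\df\frac{\Psi(x)-\Psi(y)}\ell,\\
w\df\arctan\frac{z_1}{1+z_2^2},\qquad G=G_\mu\df\p_{z_1}w=\frac{1+z_2^2}{z_1^2+(1+z_2^2)^2}.
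\end{gather*}
These are $C^1$ functions of $(t,x,y)$, and
\begin{equation}\label{G}
(1+|z_1|+z_2^2)G\le2,\qquad|\p_{z_2}w|\le2G^{1/2}.
\end{equation}

\noindent{\bf $\bullet$ Space derivatives.} With $e_1=(1,0)$, we have
$$\ell\na_xz_1=J(x_1,\Psi(x))e_1+Z\na\Psi(x),\qquad\ell\na_yz_1=-J(y_1,\Psi(x))e_1,$$
where, by the Cauchy--Schwarz inequality,
$$Z\df\frac1\ell\int_{y_1}^{x_1}\!\!\int_{\Psi(x)}^{\Psi(x)+\ell}\p_\rho^2H\,d\rho\,d\tau=O(\ep|z_1|^{1/2}).$$
Together with (\ref{G}) and $|\p_1\Psi|\lesssim\gamma$, this gives
\begin{equation}\label{dw}
|\ell\p_{x_1}w-G|+|\ell\p_{y_1}w+G|\lesssim\ep G+\gamma G^{1/2},\qquad\ell|\na_{x,y}w|\lesssim G^{1/2}.
\end{equation}

The same formulas show that $\langle z_2\rangle$ and $z_*\df(z_1^2+(1+z_2^2)^2)^{1/4}$ have gradients bounded by $C/\ell$, with $C$ independent of $L$. Both functions are at least $1$, and $G^{1/2}=\langle z_2\rangle z_*^{-2}$. Hence
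\begin{equation}\label{slow}
G(x+h,y+h')^{1/2}\le\Big(1+C\frac{|h|+|h'|}\ell\Big)^3G(x,y)^{1/2}.
\end{equation}

Let $b\in C_c^\infty$ be fixed and $\ka\ge\mu$. In either variable $x$ or $y$, the kernel formula for the commutator and (\ref{slow}) give
$$\|[G^{1/2},b(D/\ka)]f\|_{L^2}\le C_bL^{-1}\|G^{1/2}f\|_{L^2}.$$
Thus $b(D/\ka)$ has norm at most $\sup|b|+C_b/L$ on $L^2$ with weight $G$. On the support of $\varphi$, the symbols of $\curl$ and $\Delta^{-1}\p_2$ agree with $C_c^\infty$ symbols bounded by $1.05$. We can therefore fix $L$ so that, for all $\la\ge\mu$,
\begin{equation}\label{bern}
\begin{aligned}
\int G\,|\omega_\mu\theta_\mu|(x)\,dx&\le1.1\,\mu\int G\,\tfrac12|U_\mu(x)|^2dx,\\
\int G\,|u_{1,\la}\Delta^{-1}\p_2\theta_\la|(y)\,dy&\le1.1\,\la^{-1}\int G\,\tfrac12|U_\la(y)|^2dy.
\end{aligned}
\end{equation}
From now on $\ell\approx\mu^{-1}$. Another consequence of (\ref{slow}) is
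\begin{equation}\label{mU}
\iint G\,m_\mu(x)^2m_\la(y)^2dxdy\lesssim\iint G\,|U_\mu(x)|^2|U_\la(y)|^2dxdy.
\end{equation}

\noindent{\bf $\bullet$ The quantity to be bounded.} Let $N\ge1$ be the smallest number such that
\begin{equation}\label{N}
\int_0^T\!\!\iint G_\mu\,m_\mu(x)^2m_\la(y)^2dxdydt\le N^2c_\mu^2c_\la^2\quad\text{for all }\mu\le\tfrac45\la.
\end{equation}
It is finite because $G_\mu\le1$ and $T<\infty$. Put
$$\sigma_\ka(y)^2\df\ka^2\int G_\ka(x,y)m_\ka(x)^2dx.$$
Both $G_\ka(\cdot,y)$ and $m_\ka$ vary by bounded factors on discs of radius $1/\ka$, so $G_\ka(x,y)^{1/2}m_\ka(x)\lesssim\sigma_\ka(y)$. At $x=y+he_2$ we have $z_1=0$ and $G_\ka\approx\langle\ka h\rangle^{-2}$. Therefore
\begin{equation}\label{sig}
m_\ka(y+he_2)\lesssim\langle\ka h\rangle\sigma_\ka(y),\qquad h\in\R.
\end{equation}
Taking $h=0$ shows that (\ref{bil}) holds with $M=CN$. So Lemma \ref{l4} is available with this $M$, and it remains to prove $N\lesssim1$.

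\medskip
\noindent{\bf $\bullet$ The material derivative.} Fix $\mu\le\frac45\la$ and let $\Sigma\df\sum_{\ka\le\mu}\ka\sigma_\ka$. By (\ref{N}),
\begin{equation}\label{Sig}
\|\Sigma m_\la\|_{2,2}\le N\ep c_\la.
\end{equation}
With $\mathbb D\df\p_t+v^\mu(x)\cdot\na_x+v^\la(y)\cdot\na_y$, we claim that
\begin{equation}\label{Dw}
|\mathbb Dw|\lesssim\ep G+G^{1/2}\big(\gamma+\Sigma(y)\big).
\end{equation}

For $\ka\in\{\mu,\la\}$ we have $|u_1-v_1^\ka|\lesssim\ep/\mu$ and $|u_2-v_2^\ka|\lesssim\gamma/\mu$. By (\ref{dw}), it is enough to prove (\ref{Dw}) for $\mathbb D^0\df\p_t+u(x)\cdot\na_x+u(y)\cdot\na_y$. This operator annihilates $\Psi(x)$ and $\Psi(y)$, so $\mathbb D^0z_2=0$. By (\ref{mass}), with $\rho=\Psi(x)$,
$$\ell\,\mathbb D^0z_1=J(x_1,\rho)\big(u_1(x)-\bar u(x_1,\rho)\big)-J(y_1,\rho)\big(u_1(y)-\bar u(y_1,\rho)\big).$$
The segments defining the two means have length $O(\ell)$. Their lower endpoints are $x$ and a point $y+he_2$ with $|h|\lesssim\ell|z_2|$. Thus
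$$|\mathbb D^0z_1|\lesssim\ep+\ell^{-1}|u_1(y+he_2)-u_1(y)|.$$
The frequencies $\ka>\mu$ contribute $O(\ep/\mu)$ to the last difference. For $\ka\le\mu$, (\ref{sig}) gives
$$|u_{1,\ka}(y+he_2)-u_{1,\ka}(y)|\lesssim\ka|h|\sigma_\ka(y).$$
Here we use the mean value theorem if $\ka|h|\le1$, and the triangle inequality otherwise. Hence $|\mathbb D^0w|\lesssim G(\ep+|z_2|\Sigma(y))$, and (\ref{Dw}) follows from (\ref{G}).

\subsection{The estimate of $N$}
In double integrals, quantities of frequency $\mu$ are evaluated at $x$, while $\Sigma$ and quantities of frequency $\la$ are evaluated at $y$. Consider the pseudomomentum and energy densities
$$Q\df-\omega_\mu\theta_\mu,\qquad\mathsf e\df\tfrac12|U_\la|^2.$$
Every divergence free field satisfies $\omega u_2=\frac12\p_1(u_2^2-u_1^2)-\p_2(u_1u_2)$. Hence (\ref{loc}) yields
$$\D_\mu Q+\dv\Phi=\mathsf s_1,\qquad\D_\la\mathsf e+\dv\Xi=\mathsf s_2,$$
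where
\begin{align*}
\Phi&\df\Big(\tfrac12|U_\mu|^2-u_{2,\mu}^2-\nu\theta_\mu u_{2,\mu},\ u_{1,\mu}u_{2,\mu}\Big),\qquad\Xi\df p_\la u_\la,\\
\mathsf s_1&\df-\nu u_{2,\mu}\p_1\theta_\mu-F_\mu[\omega]\theta_\mu-F_\mu[\theta]\omega_\mu,\qquad
\mathsf s_2\df-\nu u_{2,\la}^2+F_\la[U]\cdot U_\la.
\end{align*}
Let $\delta_\ka\df\gamma m_\ka+d_\ka+\ka|\Pi_{P_\ka}|$. By (\ref{L2}),
\begin{equation}\label{del}
\|\delta_\ka\|_{2,2}\lesssim c_\ka,\qquad\|\mathsf s_1\|_{2,1}\lesssim\mu c_\mu^2,\qquad\|\mathsf s_2\|_{2,1}\lesssim c_\la^2.
\end{equation}
Both vertical fluxes contain a factor $u_2$. Therefore (\ref{dw}) implies
\begin{equation}\label{flux}
\begin{aligned}
\big|\ell\na_xw\cdot\Phi-\tfrac12G|U_\mu|^2\big|&\lesssim\ep Gm_\mu^2+G^{1/2}m_\mu\delta_\mu,\\
\la\big|\ell\na_yw\cdot\Xi+Gu_{1,\la}\Delta^{-1}\p_2\theta_\la\big|&\lesssim\ep Gm_\la^2+G^{1/2}m_\la\delta_\la.
\end{aligned}
\end{equation}

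Define
$$I(t)\df\iint wQ\,\mathsf e\,dxdy,\qquad W_1(t,x)\df\int w\,\mathsf e\,dy,\qquad W_2(t,y)\df\int wQ\,dx.$$
Then $|I|\lesssim\mu c_\mu^2c_\la^2$, $|W_1|\lesssim c_\la^2$ and $|W_2|\lesssim\mu c_\mu^2$. Since $w$ and its first derivatives are bounded, we may differentiate $I$ and integrate by parts. This gives $I(T)-I(0)=I_1+I_2$, with
\begin{align*}
I_1&\df\int_0^T\!\!\iint\big(\mathsf e\,\na_xw\cdot\Phi+Q\,\na_yw\cdot\Xi+Q\,\mathsf e\,\mathbb Dw\big)dxdydt,\\
I_2&\df\int_0^T\!\!\int W_1\mathsf s_1\,dxdt+\int_0^T\!\!\int W_2\mathsf s_2\,dydt.
\end{align*}

\noindent{\bf $\bullet$ The estimate of $I_1$.} By (\ref{Dw}) and (\ref{flux}), the integrand equals
$$\frac G\ell\Big(\tfrac14|U_\mu|^2|U_\la|^2-Q\,u_{1,\la}\Delta^{-1}\p_2\theta_\la\Big)$$
up to an error bounded by a constant times
$$\mu\ep Gm_\mu^2m_\la^2+\mu G^{1/2}m_\mu m_\la\big(\delta_\mu m_\la+m_\mu\delta_\la+m_\mu\Sigma m_\la\big).$$
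For the main term we use (\ref{bern}) and $1.1^2\mu/\la\le0.968$. For the error we use the Cauchy--Schwarz inequality in $(t,x,y)$, together with (\ref{N}), (\ref{Sig}) and (\ref{del}). We obtain
\begin{equation}\label{I1}
I_1\ge\frac{0.008}\ell\int_0^T\!\!\iint G|U_\mu|^2|U_\la|^2dxdydt-C\mu(N+\ep N^2)c_\mu^2c_\la^2.
\end{equation}

\noindent{\bf $\bullet$ The estimate of $I_2$.} The terms of $\mathsf s_1,\mathsf s_2$ containing $\nu$ have two factors in $L^2_{t,x}$, and contribute $O(\mu c_\mu^2c_\la^2)$. For the others we apply Lemma \ref{l4}. We have
\begin{align*}
\D_\mu W_1&=\int(\mathsf e\,\mathbb Dw+\na_yw\cdot\Xi+w\mathsf s_2)dy,\\
\D_\la W_2&=\int(Q\,\mathbb Dw+\na_xw\cdot\Phi+w\mathsf s_1)dx.
\end{align*}
By (\ref{dw}) and (\ref{Sig})--(\ref{flux}),
\begin{align*}
|\D_\mu W_1|+\mu^{-1}|\p_1W_1|&\lesssim\int Gm_\la^2dy+\beta_1(t),\\
|\D_\la W_2|+\la^{-1}|\p_1W_2|&\lesssim\mu\int Gm_\mu^2dx+\mu c_\mu^2\Sigma(y)+\beta_2(t),
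\end{align*}
where
\begin{align*}
\beta_1&\df c_\la\|\delta_\la+\Sigma m_\la\|_{L^2}+\|\mathsf s_2\|_{L^1},&\|\beta_1\|_{L^2(0,T)}&\lesssim Nc_\la^2,\\
\beta_2&\df\mu c_\mu\|\delta_\mu\|_{L^2}+\|\mathsf s_1\|_{L^1},&\|\beta_2\|_{L^2(0,T)}&\lesssim\mu c_\mu^2.
\end{align*}
Since $\int Gm_\la^2dy\lesssim c_\la^2$ and $\int Gm_\mu^2dx\lesssim c_\mu^2$, (\ref{N}) gives
$$\Big\|m_\mu\int Gm_\la^2dy\Big\|_{2,2}\lesssim Nc_\la^2c_\mu,\qquad\Big\|m_\la\int Gm_\mu^2dx\Big\|_{2,2}\lesssim Nc_\mu^2c_\la.$$
Combining these bounds with (\ref{L2}) and (\ref{Sig}), we see that, for a large constant $C$,
$$\frac{W_1\theta_\mu}{CNc_\la^2},\qquad\frac{W_1\omega_\mu}{CN\mu c_\la^2}$$
are test functions at frequency $\mu$. Likewise, the components of $W_2U_\la/(CN\mu c_\mu^2)$ are test functions at frequency $\la$. Now (\ref{T2}) with $M=CN$ yields
\begin{equation}\label{I2}
|I_2|\lesssim\mu(1+\ep N^2)c_\mu^2c_\la^2.
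\end{equation}

By (\ref{mU}), (\ref{I1}), (\ref{I2}) and the bound on $I$, the left side of (\ref{N}) is at most $C(N+\ep N^2)c_\mu^2c_\la^2$ for every $\mu\le\frac45\la$. The minimality of $N$ gives $N^2\le C(N+\ep N^2)$. If $C\ep_1\le\frac12$, then $N\le2C$. This proves Lemma \ref{l5}.\qed

\section{Energy estimate II}\label{s6}

When $\Gamma$ is positive definite, the whole velocity is dissipated and no bilinear estimate is needed. The only difficult term is the one containing $\p_2u_2$. We remove it by letting the frequency cutoff depend on $\p_2\Psi$.

\begin{lemma}\label{l6}
If $\Gamma$ is positive definite, then $a_\la^2\lesssim(c_\la^0)^2+\ep c_\la^2$.
\end{lemma}

\begin{proof}
Now $\|u_\mu\|_{2,2}\lesssim c_\mu$ for all $\mu$. Hence $\|\na u\|_{2,\infty}\lesssim\ep$, and $\psi^{\rm hi}\df\sum_{\mu>\la/K}\psi_\mu$ satisfies $\|\psi^{\rm hi}\|_{2,2}\lesssim c_\la/\la$. The last term of (\ref{E2}) is at most $C\|\gamma\|_{L^2}\|\theta_\la\|_{\infty,2}\|u_\la\|_{2,2}\lesssim\ep c_\la^2$. So it suffices to bound $E_\la$.

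In this proof $\ka$ is a real parameter in $[\frac45\la,\frac54\la]$, and $D_t\df\p_t+u\cdot\na$. We have
$$D_t\theta_\ka+u_{2,\ka}=[u\cdot\na,P_\ka]\tilde\theta-P_\ka\big(\na^\perp\psi^{\rm hi}\cdot\na(\theta-\tilde\theta)\big).$$
Expand the commutator as in Lemma \ref{l31}, with $u$ and $\|\na u\|_{L^\infty}$ in place of $v$ and $\fm$. The symbol $b(\xi)=\varphi(\la\xi/\ka)$ is radial, so $(\xi_j\p_1b)(D/\la)\theta=O(\tilde d)$ for $j=1,2$. Also $(\xi\cdot\na b)(D/\la)\theta=-\ka\p_\ka\theta_\ka$. For the other term, use
$$\na^\perp\psi^{\rm hi}\cdot\na f=\p_1(\psi^{\rm hi}\p_2f)-\p_2(\psi^{\rm hi}\p_1f).$$
The outcome is
\begin{equation}\label{61}
\begin{gathered}
D_t\theta_\ka+u_{2,\ka}=\p_2u_2\ \ka\p_\ka\theta_\ka+R+\p_1R',\\
\|R\|_{1,2}+\la\|R'\|_{2,2}\lesssim\ep c_\la.
\end{gathered}
\end{equation}
For the velocity, (\ref{loc}) and (\ref{L2}) give
\begin{equation}\label{62}
D_tu_\ka+\Gamma u_\ka+\na p_\ka-\theta_\ka e_2=R'',\qquad\|R''\|_{2,2}\lesssim\ep c_\la,
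\end{equation}
where $R''=F_{P_\ka}[u]+(u-v)\cdot\na u_\ka$.

Let $n\df1+\p_2\theta$, so that $D_tn=-n\p_2u_2-\p_2u_1\p_1\theta$. Choose $0\le\zeta\in C_c^\infty((0.85,1.2))$ equal to $1$ on $[0.9,1.1]$, and put $W\df\zeta(\ka/(\la n))$. Then
$$D_tW=\ka\p_\ka W\Big(\p_2u_2+\frac{\p_2u_1\p_1\theta}n\Big),\qquad\|\na W\|_{\infty,2}+\|\p_1W\|_{2,2}\lesssim\ep.$$
From (\ref{61}) and (\ref{62}) we get
\begin{equation}\label{63}
\frac12\frac d{dt}\int W|U_\ka|^2+\int W\,\Gamma u_\ka\cdot u_\ka=\frac\ka2\,\p_\ka\int\p_2u_2\,W\theta_\ka^2+\mathcal R,
\end{equation}
where
\begin{align*}
\mathcal R={}&\int\Big(\tfrac12|u_\ka|^2D_tW+\ka\p_\ka W\,\frac{\p_2u_1\p_1\theta}{2n}\,\theta_\ka^2+WR''\cdot u_\ka+WR\theta_\ka\Big)\\
&-\int R'\p_1(W\theta_\ka)+\int\psi_\ka\big(\p_1W\p_2p_\ka-\p_2W\p_1p_\ka\big).
\end{align*}
The first line is $O(\ep c_\la^2)$ in $L^1(0,T)$ by H\"older's inequality. The same is true of the second line, because $\|\p_1(W\theta_\ka)\|_{2,2}\lesssim\la c_\la$, $\|\psi_\ka\|_{2,\infty}\lesssim c_\la$, and, by (\ref{L2}),
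$$\|\p_1W\p_2p_\ka\|_{2,1}+\|\p_2W\p_1p_\ka\|_{2,1}\lesssim\ep c_\la.$$

Integrate (\ref{63}) in time and against $d\ka/\ka$. The first term on the right disappears, since $W=0$ at both endpoints. Moreover $W=1$ for $r^{-2}\le\ka/\la\le r^2$, and the integral of $\varphi(\xi/\ka)^2d\ka/\ka$ over this range is a positive constant on the support of $\varphi(\cdot/\la)$. Plancherel's theorem then gives $E_\la\lesssim(c_\la^0)^2+\ep c_\la^2$.
\end{proof}

\section{Proof of Theorem \ref{t1}}\label{s7}

Assume (\ref{cond}) and $\ep\le\ep_1$. We claim that
$$a_\la\lesssim c_\la^0+\ep^{1/2}c_\la\qquad\text{for all }\la.$$
If $\Gamma$ is positive definite, this is Lemma \ref{l6}. If $\Gamma=\nu e_2\otimes e_2$, Lemma \ref{l5} allows us to use Lemma \ref{l4} with $M\lesssim1$. Then (\ref{T2}) bounds the integral in (\ref{E1}), and (\ref{T1}) bounds the one in (\ref{E2}), which proves the claim.

By the minimality of the envelope, $c_\la\lesssim c_\la^0+\ep^{1/2}c_\la$. After decreasing $\ep_1$, we conclude that
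\begin{equation}\label{boot}
\ep\le\ep_1\quad\Longrightarrow\quad c_\la\lesssim c_\la^0\ \text{ for all }\la,\quad\text{and so}\quad\ep\lesssim\|U_0\|_{\dot B^2_{2,1}}.
\end{equation}
By (\ref{env}), $\ep\approx\sum_\la\la^2a_\la$. This sum equals $\|U_0\|_{\dot B^2_{2,1}}$ at $T=0$. It is continuous in $T\in[0,T^\star)$ by dominated convergence, since $s>2$. If $\ep_0$ is small, a continuity argument based on (\ref{boot}) gives $c_\la\lesssim c^0_\la$ for all $T<T^\star$. Consequently
$$\sum_\la(\la^2+\la^{2s})a_\la^2\lesssim\|U_0\|_{H^s}^2.$$
Together with the identity $\frac12\frac d{dt}\|U\|_{L^2}^2+\int\Gamma u\cdot u=0$, this proves $T^\star=\infty$ and (\ref{main}).

We also have
$$\|U\|_{L^4(\R^+;W^{1,\infty})}\lesssim\sum_\la(\la+\la^2)c_\la^0\lesssim\|U_0\|_{H^s}.$$
Since $U$ is bounded in $H^s$ and $\p_tU$ is bounded in $L^2$, the solution is uniformly continuous with values in $W^{1,\infty}$. Hence $\|U(t)\|_{W^{1,\infty}}\to0$.

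For the converse, suppose that (\ref{small}) implies (\ref{main}). Let $U^\delta$ be the solution with datum $\delta U_0$, and let $Y$ be the solution of the linearized system with datum $U_0$. By (\ref{main}) and the $L^2$ estimate, $\|\delta^{-1}U^\delta(t)-Y(t)\|_{L^2}=O(\delta t)$ as $\delta\to0$. By weak lower semicontinuity, the temperature $\vartheta$ of $Y$ satisfies
\begin{equation}\label{lin}
\int_0^T\|\p_1\vartheta\|_{L^2}^2dt\le C_0\|U_0\|_{H^s}^2\qquad\text{for all }T.
\end{equation}
Write the Fourier transform of the velocity of $Y$ as $z\,\xi^\perp/|\xi|$, where $\xi^\perp=(-\xi_2,\xi_1)$. Then
$$\p_tz=-\frac{\Gamma\xi^\perp\cdot\xi^\perp}{|\xi|^2}z+\frac{\xi_1}{|\xi|}\hat\vartheta,\qquad\p_t\hat\vartheta=-\frac{\xi_1}{|\xi|}z.$$
If (\ref{cond}) fails, then $e_2$ is not orthogonal to $\ker\Gamma$. So there is a unit vector $\xi^*$ with $\Gamma\xi^{*\perp}=0$ and $\xi_1^*\ne0$. Take $u_0=0$ and $\|\theta_0\|_{L^2}=1$, and let the spectrum of $\theta_0$ shrink to $\{\pm\xi^*\}$. In the limit, (\ref{lin}) bounds $(\xi_1^*)^2\int_0^T\cos^2(\xi_1^*t)dt$ independently of $T$, which is false.\qed

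\section{Proof of Theorem \ref{t2}}\label{s8}

We construct a weak, horizontally long shear flow, and let it compress a wave packet. The notation of this section is independent of the previous ones. Fix $A\ge2$ and $2<q_0<q$. For small $\alpha>0$ set
$$\eta\df\alpha^{q_0},\qquad T\df A\alpha^{-2}.$$
The symbol $o(\cdot)$ refers to $\alpha\to0$ with $A$ fixed, uniformly on $[0,T]$.

\medskip
\noindent{\bf $\bullet$ The background.} Let $\Upsilon$ be real and even, with $\p_2^2\Upsilon(0)=1$ and with $\hat\Upsilon$ smooth and supported in $\{|\xi_1|\le1\le|\xi_2|\le2\}$. Let $\bar U=(\bar u,\bar\theta)$ be the solution of (\ref{B}) with
$$\bar u_0=\alpha\na^\perp[\Upsilon(\eta x_1,x_2)],\qquad\bar\theta_0=0.$$
The norm of $\bar U_0$ in $\dot B^{1+2/q}_{q,1}$ is $O(\alpha\eta^{-1/q})=o(1)$. By uniqueness, $\bar U$ is odd in $x$, so the origin is a stagnation point.

Let $Y$ be the solution of the linearized system with the same datum, and let $y$ be its velocity. At each frequency the linear flow is a contraction. On the support of $\widehat{\bar U_0}$ its generator is $O(\eta)$, by the formula at the end of section \ref{s7}. Therefore
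\begin{gather*}
\|Y\|_{W^{4,\infty}}\lesssim\alpha,\qquad\|(y_2,\p_1Y)\|_{W^{4,\infty}}\lesssim\alpha\eta,\qquad\|y\cdot\na Y\|_{H^3}\lesssim\alpha^2\eta^{1/2},\\
\|\na(Y-\bar U_0)\|_{L^\infty}\lesssim\alpha\eta T=o(\alpha).
\end{gather*}
Put $V=(v,\vartheta)\df\bar U-Y$, $\mathcal E\df\|V\|_{H^3}$ and $\mathcal F\df\|v_2\|_{H^3}+\|\p_1\vartheta\|_{H^2}$. Note that $\|\p_1V\|_{H^2}\lesssim\mathcal F$. The function $V$ solves the linearized system with zero datum and source $-\bar u\cdot\na\bar U$. Separating the horizontal and vertical parts of each product, we find, for $|j|\le3$,
$$\|\p^j(\bar u\cdot\na\bar U)-\bar u\cdot\na\p^jV\|_{L^2}\lesssim\mathcal N\df\alpha^2\eta^{1/2}+\alpha\eta\mathcal E+(\alpha+\mathcal E)\mathcal F.$$
For a small $c>0$, let $\mathcal H\df\mathcal E^2-c(\curl v,\p_1\vartheta)_{H^2}\approx\mathcal E^2$. The transport terms $\bar u\cdot\na\p^jV$ cancel in $\mathcal H'$, and the linear terms are treated as in Lemma \ref{l32}. This gives $\mathcal H'+c'\mathcal F^2\lesssim\mathcal N\mathcal E$ with $c'>0$, whence
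$$\mathcal H'+\tfrac{c'}2\mathcal F^2\lesssim\alpha^2\eta+(\alpha^2+\mathcal E^2)\mathcal E^2.$$
As long as $\mathcal E\le\alpha$ and $t\le T$, Gronwall's lemma gives $\mathcal E^2+\int_0^t\mathcal F^2\le C_A\eta=o(\alpha^2)$. So $\bar U$ is smooth on $[0,T]$, and
\begin{equation}\label{bg}
\|\na(\bar U-\bar U_0)\|_{L^\infty}=o(\alpha),\qquad\int_0^T\|\p_1\bar U\|_{L^\infty}dt\le C_A\big(\alpha\eta T+(\eta T)^{1/2}\big)=o(1).
\end{equation}

\noindent{\bf $\bullet$ Phase and amplitude.} Let $D_t\df\p_t+\bar u\cdot\na$. Define $\phi$ by $D_t\phi=0$ and $\phi(0,x)=\alpha x_1+x_2$, and put $\xi\df\na\phi\ne0$. The Jacobian of the two transported functions $\phi$ and $x_2+\bar\theta$ is transported, so
$$\xi_1(1+\p_2\bar\theta)-\xi_2\p_1\bar\theta=\alpha.$$
Also $D_t\xi_2=-\p_2\bar u_1\,\xi_1+\p_1\bar u_1\,\xi_2$. At the origin, (\ref{bg}) gives $\p_2\bar u_1=-\alpha+o(\alpha)$, while the other entries of $\na\bar U$ are $o(\alpha)$. Using the integral bound in (\ref{bg}) as well, we obtain
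\begin{equation}\label{xi}
\xi_1(t,0)=\alpha(1+o(1)),\qquad\xi_2(t,0)=1+\alpha^2t+o(1).
\end{equation}

Let $B=(b,\beta)$ solve
$$D_tb+b\cdot\na\bar u+(\nu b_2-\beta)e_2=\varrho\,\xi,\qquad D_t\beta+b\cdot\na\bar\theta+b_2=0,$$
with $B(0)=(0,\beta_0)$ and $\varrho|\xi|^2\df2(b\cdot\na\bar u)\cdot\xi+(\nu b_2-\beta)\xi_2$. This is a linear ordinary differential equation along trajectories, and it preserves $b\cdot\xi=0$. Thus $b=\mathsf b\,\xi^\perp$ for a scalar $\mathsf b$, and $|b_2|=a|b|$ with $a\df|\xi_1|/|\xi|$. It follows that
$$\tfrac12D_t|B|^2\ge-\big(\nu a^2+a|\p_2\bar U|+|\p_1\bar U|\big)|B|^2.$$
By (\ref{bg}) and (\ref{xi}), the time integral of the bracket at the origin is at most $\nu+\log(1+A)+o(1)$.

Now fix $\alpha$ small, so that in particular the Besov norm of $\bar U_0$ is at most $\delta/2$. By continuity, if $\beta_0\in C_c^\infty$ is supported close enough to the origin, then
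\begin{equation}\label{amp}
|\xi(T)|\ge A\ \text{ on }{\rm supp}\,B(T),\qquad\|B(T)\|_{L^2}\ge\frac{e^{-\nu-1}}{1+A}\|\beta_0\|_{L^2}.
\end{equation}
We normalize $\|\beta_0\|_{L^2}=\|\bar U_0\|_{H^s}+\|\bar U(T)\|_{H^s}$.

\medskip
\noindent{\bf $\bullet$ The perturbation.} Let $U^k$ be the solution with datum
$$U_0^k\df\bar U_0+k^{-s}\big(0,\beta_0\cos k\phi(0,\cdot)\big),\qquad k\to\infty.$$
Since $s>2$, $U_0^k-\bar U_0\to0$ in $\dot B^2_{2,1}\subset\dot B^{1+2/q}_{q,1}$. Also $\limsup_k\|U_0^k\|_{H^s}\lesssim\|\beta_0\|_{L^2}$. If $U^k$ fails to exist on $[0,T]$ for some large $k$, its $H^s$ norm is unbounded and we are done.

Otherwise, consider the approximate velocity, temperature and pressure
$$\bar u+k^{-s-1}\na^\perp(\mathsf b\sin k\phi),\qquad\bar\theta+k^{-s}\beta\cos k\phi,\qquad\bar p-k^{-s-1}\varrho\sin k\phi.$$
The first two have datum $U_0^k$ and are Lipschitz uniformly in $k$. By the equations for $B$, they solve (\ref{B}) up to an error $O(k^{-s-1}+k^{1-2s})=O(k^{-s-1})$ in $L^2$. Here the constants may depend on everything except $k$. The $L^2$ estimate for the difference gives
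$$\|U^k(T)-\bar U(T)-k^{-s}B(T)\cos k\phi(T)\|_{L^2}=O(k^{-s-1}).$$
By (\ref{amp}) and nonstationary phase, the part of $B(T)\cos k\phi(T)$ with frequencies below $Ak/2$ tends to zero in $L^2$. Its full $L^2$ norm tends to $2^{-1/2}\|B(T)\|_{L^2}$. Hence
$$\liminf_{k\to\infty}\|U^k(T)-\bar U(T)\|_{H^s}\gtrsim A^s\|B(T)\|_{L^2}\gtrsim A^{s-1}\|\beta_0\|_{L^2},$$
with constants depending only on $s$ and $\nu$. In view of the normalization of $\beta_0$, the theorem follows by taking $A$ large at the outset, and then $k$ large.\qed

\appendix
\section{}

\begin{proof}[Proof of (\ref{App})]
Let $X=(X^u,X^\theta)\df v\cdot\na U^\lo-S(u\cdot\na U)$. Applying $S$ to (\ref{B}) and differentiating, we get
\begin{align*}
\D_\la\p_j\theta^\lo&=-\p_jv_2-\p_jv\cdot\na\theta^\lo+\p_jX^\theta,\\
\D_\la\omega^\lo&=\p_1\theta^\lo-\nu\p_1v_2+\curl X^u.
\end{align*}
For $f=u_1,u_2,\theta$ we take, respectively,
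$$g_0=\p_2\theta^\lo,\qquad g_0=-\p_1\theta^\lo,\qquad g_0=\omega^\lo-\nu\p_1\theta^\lo.$$
Since $|\p_jv_1\p_1\theta^\lo|+|\p_jv_2\p_2\theta^\lo|\lesssim\gamma\fm$, it remains to estimate $\na X$.

Let $U^\flat\df\sum_{\ka\le\la/4}U_\ka$, and let $k$ be the kernel of $S$. Then $X=X_1-X_2$, where
\begin{align*}
X_1(x)&=\iint k(h)k(h')\big(u^\flat(x-h')-u^\flat(x-h)\big)\cdot\na U^\flat(x-h)\,dhdh',\\
X_2&=\sum_{\max(\ka,\ka')>\la/4}S(u_\ka\cdot\na U_{\ka'}).
\end{align*}
We have $|\na U^\flat(x-h)|\lesssim\langle\la h\rangle^5\fm(x)$ and $|\p_1U^\flat|+|\na u_2^\flat|\lesssim\gamma$. Hence $|X_1|\lesssim\la^{-1}\gamma\fm$. The spectrum of $X_1$ lies in $|\xi|\le\la$, and $\fm(x-h)\lesssim\langle\la h\rangle^5\fm(x)$. Therefore $|\na X_1|\lesssim\gamma\fm$, and this term goes into $g_1$.

Only $\ka\approx\ka'\gtrsim\la$ contribute to $X_2$. By (\ref{hh}) and the bounds for $\|m_\ka\|_{4,\infty}$ and $\|d_\ka\|_{2,2}$,
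$$\|\na X_2\|_{\frac43,2}\lesssim\la\sum_{\ka\gtrsim\la}\ka^2c_\ka^2\lesssim\ep\la c_\la\le\ep^2/\la.$$
This term gives $g_2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACWX} D. Adhikari, C. Cao, J. Wu and X. Xu, Small global solutions to the damped two-dimensional Boussinesq equations, J. Differential Equations 256 (2014).

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, Fourier Analysis and Nonlinear Partial Differential Equations, Springer, 2011.

\bibitem{BC} R. Bianchini and V. Conti, Sharp asymptotic stability of the 2D Boussinesq equations with damped velocity and relaxation towards IPM, arXiv:2612.07678.

\bibitem{BCP} R. Bianchini, T. Crin-Barat and M. Paicu, Relaxation approximation and asymptotic stability of stratified solutions to the IPM equation, Arch. Ration. Mech. Anal. 248 (2024).

\bibitem{BCSW} R. Bianchini, T. Crin-Barat, L.-Y. Shou and S. Wang, Sharp asymptotic stability of the IPM equation in $\R^2$ via isopycnal coordinates, arXiv:2611.06241.

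\bibitem{BM} R. Bianchini and L. Mart\'inez-Zoroa, Non existence of the stable 2D Boussinesq equations in $H^2$ via density-vorticity feedback, arXiv:2609.38584.

\bibitem{CCL} A. Castro, D. C\'ordoba and D. Lear, On the asymptotic stability of stratified solutions for the 2D Boussinesq equations with a velocity damping term, Math. Models Methods Appl. Sci. 29 (2019).

\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, Global existence and scattering for rough solutions of a nonlinear Schr\"odinger equation on $\R^3$, Comm. Pure Appl. Math. 57 (2004).

\bibitem{EW} T. M. Elgindi and K. Widmayer, Sharp decay estimates for an anisotropic linear semigroup and applications to the surface quasi-geostrophic and inviscid Boussinesq systems, SIAM J. Math. Anal. 47 (2015).

\bibitem{FV} S. Friedlander and M. M. Vishik, Instability criteria for the flow of an inviscid incompressible fluid, Phys. Rev. Lett. 66 (1991).

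\bibitem{IT} M. Ifrim and D. Tataru, Global solutions for cubic quasilinear Schr\"odinger flows in two and higher dimensions, arXiv:2404.09970.

\bibitem{JW} C. Jurja and K. Widmayer, Long-time stability of a stably stratified rest state in the inviscid 2D Boussinesq equation, arXiv:2408.15154.

\bibitem{KP} T. Kato and G. Ponce, Commutator estimates and the Euler and Navier--Stokes equations, Comm. Pure Appl. Math. 41 (1988).

\bibitem{KL} J. Kim and J. Lee, Stratified Boussinesq equations with a velocity damping term, Nonlinearity 35 (2022).

\bibitem{LL} S. Li and Y. Li, Sharp asymptotic stability of the incompressible porous medium equation on the whole plane, arXiv:2611.14130.

\bibitem{LH} A. Lifschitz and E. Hameiri, Local stability conditions in fluid dynamics, Phys. Fluids A 3 (1991).

\bibitem{PV} F. Planchon and L. Vega, Bilinear virial identities and applications, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009).

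\bibitem{SBS} M. Shavit, O. B\"uhler and J. Shatah, Kinetic equation for weak interaction of directional internal waves, arXiv:2306.03986.

\bibitem{Tao} T. Tao, Global regularity of wave maps I. Small critical Sobolev norm in high dimension, Int. Math. Res. Not. (2001).

\bibitem{Wan} R. Wan, Global well-posedness for the 2D Boussinesq equations with a velocity damping term, Discrete Contin. Dyn. Syst. 39 (2019); arXiv:1708.02695.

\bibitem{WYZ} J. Wu, M. Yan and N. Zhu, Stability for the Boussinesq equations with horizontal dissipation near the hydrostatic balance on $\R^2$, arXiv:2607.19071.

\end{thebibliography}

\end{document}
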